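\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}
\title[Fluctuations in the vanishing discount problem]{Optimal bounds on fluctuations in the vanishing discount problem on fixed and changing domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the state-constraint Hamilton--Jacobi equation $\lambda u+H(x,Du)=0$ on $(1+r)\Omega\subset\R^n$, with $H$ convex and coercive. For $r=0$ the normalized solutions converge as $\lambda\to0^+$, but they may do so arbitrarily slowly. We prove that this convergence is nevertheless quantitative for every such $H$. If $n\ge2$, the value at any point makes at most $C\eps^{-n}$ jumps of size $\eps$ as $\lambda$ decreases to zero, and $C$ depends only on $n$, the diameter of $\Omega$ and the Lipschitz bound of the solutions. The exponent $n$ is optimal, even for smooth $H$. We also find an inequality between the solutions at three discount factors. It proves the convergence in a few lines, without Mather measures, and it gives a polynomial bound for convex degenerate elliptic equations with uniformly H\"older solutions. On changing domains we obtain a quantitative form of Tu's convergence theorem. We also show that, along a subsequence of domains, the limits obtained from all possible rates of discount form a single H\"older curve of solutions to the ergodic problem.
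\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega$ be a bounded domain of $\R^n$. Given a discount factor $\lambda\in(0,1]$ and a dilation parameter $r\in[-\frac12,\frac12]$, let $u_{\lambda,r}$ be the viscosity solution of the state-constraint problem
\begin{equation}\label{S}
\begin{cases}
\lambda u+H(x,Du)\le0&\text{in }(1+r)\Omega,\\
\lambda u+H(x,Du)\ge0&\text{on }(1+r)\Ob.
\end{cases}\tag{$S_{\lambda,r}$}
\end{equation}
The additive eigenvalue $c(r)$ is the only constant for which the ergodic problem
\begin{equation}\label{E}
\begin{cases}
H(x,Dv)\le c(r)&\text{in }(1+r)\Omega,\\
H(x,Dv)\ge c(r)&\text{on }(1+r)\Ob
\end{cases}\tag{$E_r$}
\end{equation}
has a solution. We are interested in the normalized solutions
\begin{equation}\label{w}
w_{\lambda,r}(x)=u_{\lambda,r}\big((1+r)x\big)+\frac{c(r)}{\lambda},\qquad w_\lambda=w_{\lambda,0},\qquad x\in\Ob.
\end{equation}

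If $H$ is convex and coercive, then $w_\lambda$ converges uniformly to a solution $u^0$ of $(E_0)$, even though $(E_0)$ may have many solutions \cite{DFIZ,IMT2}. Tu \cite{Tu} let the domain move together with the discount. He proved convergence when $r/\lambda$ has a finite limit and the Lagrangian is $C^1$ in $x$. He also gave an example of divergence with $|r|/\lambda\to\infty$.

These theorems rest on weak compactness of measures and come with no estimate. The question of a rate is raised in \cite[Open Problem 1]{TZ}. No rate can hold in general: Ni \cite{Ni} constructed smooth one-dimensional examples, already on a fixed space, in which the convergence is slower than any prescribed modulus.

We show that another quantity is under control for all convex Hamiltonians. One cannot say at which discount factors the solution moves by $\eps$, but one can bound how many times it does so. We determine the optimal order of this number at a point. The bound involves no hypothesis on the Aubry set and is uniform in $r$. It therefore applies also in the regime $|r|/\lambda\to\infty$.

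\subsection{Assumptions}
Throughout, $\Omega$ is a bounded, connected open set with Lipschitz boundary, $0\in\Omega$, and $R=\operatorname{diam}\Omega$. We fix a ball $U$ centered at the origin with $2\Omega\subset U$, and write $\|\cdot\|$ for the supremum norm. We always assume the following.
\begin{itemize}
\item[(H1)] $H\in C(\overline U\times\R^n)$, and $\min_{x\in\overline U}H(x,p)\to+\infty$ as $|p|\to\infty$.
\item[(H2)] The map $p\mapsto H(x,p)$ is convex for every $x\in\overline U$.
\end{itemize}
The next condition is used only in Theorem \ref{thm:first}.
\begin{itemize}
\item[(H3)] $H(x,p)=\max_{v\in\mathcal V}\{p\cdot v-L(x,v)\}$, where $\mathcal V\subset\R^n$ is compact, $L$ and $D_xL$ are continuous on $\overline U\times\mathcal V$, and $D_xL$ is Lipschitz in $x$ uniformly in $v$.
\end{itemize}
As in \cite{Tu}, the restriction to bounded velocities is harmless, because only bounded gradients occur.

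We denote by $K>0$ a common Lipschitz constant on $\Ob$ of the functions $w_\lambda$, $0<\lambda\le1$. It can be bounded in terms of $\Omega$ and
\begin{equation}\label{K0}
K_0=\sup\Big\{|p|: H(x,p)\le\max_{\overline U}H(\cdot,0)\text{ for some }x\in\overline U\Big\}.
\end{equation}

\subsection{Literature on vanishing discount problems and on fluctuations}
State-constraint problems go back to \cite{Soner,CDL}. Convergence of the whole discounted family was proved in \cite{DFIZ} for first-order equations on closed manifolds. It was extended to degenerate viscous equations in \cite{MT}, and to fully nonlinear equations and boundary value problems in \cite{IMT1,IMT2}. A shorter proof of the first-order theorem, based on calibrated curves and time averages, is given in \cite{NZ}. Changing domains are treated in \cite{Tu,BKT,TZ}. Without convexity the family can diverge \cite{Zil}.

Rates are known under assumptions on the minimizing dynamics \cite{MS,Ni}. In particular, Ni \cite{Ni} obtains the sharp rate $\lambda|\log\lambda|$ when the Aubry set consists of finitely many hyperbolic equilibria and periodic orbits. See \cite{MNT} for mechanical Hamiltonians with simultaneously vanishing viscosity.

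We take the idea of counting jumps from martingale theory and ergodic theory \cite{Lep,Bou,JKRW}, where rates also fail \cite{Kre}. The estimates there concern linear averages and depend on an invariant measure, or on uniform convexity of the norm \cite{AR}. Neither is available here. Similarly, Reich's convergence theorem for nonlinear resolvents \cite{Reich} requires a uniformly smooth space, which $C(\Ob)$ is not. In dynamic programming, Renault \cite{Ren} derived convergence of the leading term, the analogue of $\lambda u_{\lambda,0}$, from compactness. To our knowledge, no bound on the number of fluctuations was known for the vanishing discount problem.

\subsection{Main results}
\begin{defn}\label{def:N}
Let $\{w_\lambda\}$ be a family of continuous functions on a compact space $X$, and let $\eps>0$. Consider finite collections of pairwise disjoint intervals $(\mu_j,\lambda_j)$ with $0<\mu_j<\lambda_j\le1$. We write $N^+(\eps)$, $N(\eps,x)$ and $N(\eps)$ for the supremum of the number of intervals in a collection such that, for all $j$,
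\[
\max_X\,(w_{\mu_j}-w_{\lambda_j})\ge\eps,\qquad |w_{\mu_j}(x)-w_{\lambda_j}(x)|\ge\eps,\qquad \|w_{\mu_j}-w_{\lambda_j}\|\ge\eps,
\]
respectively.
\end{defn}
Thus $N^+$ counts the \emph{rises} of the family as the discount decreases, wherever they occur. The other two functions count \emph{jumps} in either direction. The family converges uniformly as $\lambda\to0^+$ if $N(\eps)<\infty$ for every $\eps>0$.

\begin{thm}\label{thm:main}
Assume $\mathrm{(H1)}$, $\mathrm{(H2)}$ and $n\ge2$. There is a constant $C$, depending only on $n$, such that for all $\eps>0$ and $x\in\Ob$ the family $\{w_\lambda\}$ satisfies
\[
N^+(\eps)\le C\Big(\frac{KR}\eps\Big)^{n},\qquad N(\eps,x)\le C\Big(\frac{KR}\eps\Big)^{n},\qquad N(\eps)\le C\Big(\frac{KR}\eps\Big)^{2n}.
\]
If $n=1$, the same holds with exponents $p$, $p$, $p+1$ for any $p>1$, and with $C=C(p)$.
\end{thm}
In other words, there is a universal rate once the increments are arranged in decreasing order.

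\begin{cor}\label{cor:rate}
Let $n\ge2$, $x\in\Ob$ and $1\ge\lambda_1>\lambda_2>\dots>0$. The $k$-th largest of the numbers $|w_{\lambda_{j+1}}(x)-w_{\lambda_j}(x)|$ is at most $C(n)KR\,k^{-1/n}$. In particular, $\lambda\mapsto w_\lambda(x)$ has finite $p$-variation on $(0,1]$ for every $p>n$.
\end{cor}
The exponent $n$ cannot be lowered.

\begin{thm}\label{thm:sharp}
Let $n\ge2$ and $[0,1]^n\subset\Omega$. There are constants $c_0,K>0$, depending only on $\Omega$, with the following properties. In both statements $H$ is of class $C^\infty$ and satisfies $\mathrm{(H1)}$, $\mathrm{(H2)}$, and all $w_\lambda$ are $K$-Lipschitz.
\begin{itemize}
\item[(i)] For each $\eps\in(0,c_0]$ there are $H$ and $x_0\in\Omega$ such that $N^+(\eps)$ and $N(\eps,x_0)$ are both at least $c_0\eps^{-n}$.
\item[(ii)] There are $H$ and $x_0\in\Omega$ such that $N(\eps,x_0)\ge c_0\eps^{-n}|\log\eps|^{-2}$ for all $\eps\in(0,c_0]$. Hence $\lambda\mapsto w_\lambda(x_0)$ has infinite $p$-variation for every $p<n$.
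\end{itemize}
\end{thm}

\begin{rem}
We do not determine the best exponent for $N(\eps)$. For $n\ge2$ it lies between $n$ and $2n$. If $H(\cdot,0)\le c(0)$, as for mechanical Hamiltonians, then comparison shows that $w_\lambda\ge0$ and that $w_\lambda$ increases as $\lambda$ decreases. In that case $N=N^+$.
\end{rem}

The mechanism behind Theorem \ref{thm:main} is that a rise anywhere forces the family to break a record somewhere. In a weaker form this is true for second-order equations as well. Consider
\begin{equation}\label{second}
\lambda w+F(x,Dw,D^2w)=c\qquad\text{in }\T^n,
\end{equation}
where $F$ is continuous, degenerate elliptic, and convex in its last two variables. As in \cite{IMT1}, we assume a local comparison principle.
\begin{itemize}
\item[(CP)] Let $O$ be a ball in $\T^n$ or $\T^n$ itself, and let $\nu>0$ and $f\in C(\overline O)$. If $v_1,v_2\in C(\overline O)$ are a subsolution and a supersolution of $\nu v+F(x,Dv,D^2v)=f$ in $O$, and $v_1\le v_2$ on $\partial O$, then $v_1\le v_2$.
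\end{itemize}
This holds, for instance, under the structure condition (3.14) of \cite{CIL}.

\begin{thm}\label{thm:three}
Let $\{w_\lambda\}_{0<\lambda\le1}$ be either the family \eqref{w} on $X=\Ob$, or a family of continuous solutions of \eqref{second} on $X=\T^n$ under $\mathrm{(CP)}$. If $0<\mu<\lambda<\nu\le1$ and $\lambda=(1-\theta)\mu+\theta\nu$, then
\begin{equation}\label{T}
(1-\theta)w_\mu+\theta w_\nu\le w_\lambda+\Big(1-\frac\lambda\nu\Big)\max_X\,(w_\mu-w_\lambda).
\end{equation}
Consequently, the running maximum $M_\lambda=\sup_{\lambda\le\nu\le1}w_\nu$ satisfies
\begin{equation}\label{M}
\max_X\,(w_\mu-w_\lambda)\le\sup_X\,(M_\mu-M_\lambda)\qquad\text{for }0<\mu<\lambda\le1.
\end{equation}
If the family is bounded and equicontinuous, it converges uniformly. If it is bounded in $C^{0,\alpha}(X)$ for some $\alpha\in(0,1]$, then $N^+(\eps)$ and $N(\eps,x)$ are at most $C\eps^{-1-n/\alpha}$, where $C$ depends only on $X$, $\alpha$ and that bound.
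\end{thm}
The convergence statement is due to \cite{DFIZ,MT,IMT1,IMT2}. What is new here is \eqref{T}, \eqref{M} and the estimate. The proof uses only comparison and the fact that convex combinations of subsolutions are subsolutions. Unlike the earlier proofs, it does not describe the limit.

We now turn to changing domains. The first normalization in \cite{Tu} uses the eigenvalue of the fixed domain. For $\gamma\in\R$ we put
\begin{equation}\label{U}
U_\lambda(x)=u_{\lambda,\gamma\lambda}\big((1+\gamma\lambda)x\big)+\frac{c(0)}\lambda,\qquad x\in\Ob,
\end{equation}
for those $\lambda\in(0,1]$ with $|\gamma|\lambda\le\frac12$. The convergence of this family is \cite[Theorem 1.2]{Tu}. The following is a quantitative version.

\begin{thm}\label{thm:first}
Assume $\mathrm{(H1)}$--$\mathrm{(H3)}$. There is $C=C(H,\Omega,\gamma)$ such that the family \eqref{U} satisfies
\[
N(\eps,x)\le C\eps^{-n-1},\qquad N(\eps)\le C\eps^{-2n-1}\qquad\text{for all }\eps\in(0,1],\ x\in\Ob.
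\]
\end{thm}

The second normalization is \eqref{w}. It can diverge when $|r|/\lambda\to\infty$ \cite[Theorem 1.8]{Tu}, so one must pass to a subsequence of domains. We show that one subsequence serves for all rates of discount at once.

\begin{thm}\label{thm:curve}
Assume $\mathrm{(H1)}$, $\mathrm{(H2)}$. Let $p>2n$ and $r_k\to0$. After passing to a subsequence, there are a $\frac1p$-H\"older curve $W:[0,1]\to C(\Ob)$ and nonincreasing functions $\sigma_k:(0,1]\to[0,1]$ with the following properties.
\begin{itemize}
\item[(i)] $W(0)=u^0$, and every $W(s)$ solves $(E_0)$.
\item[(ii)] For every sequence $\lambda_k\to0^+$ we have $\|w_{\lambda_k,r_k}-W(\sigma_k(\lambda_k))\|\to0$.
\item[(iii)] Every $W(s)$ is the limit of $w_{\lambda_k,r_k}$ for some sequence $\lambda_k\to0^+$.
\end{itemize}
\end{thm}
The solutions selected along this subsequence thus form a compact, path-connected set of finite Hausdorff dimension. For power laws we obtain an analogue of the critical time scales in the Freidlin--Wentzell theory of metastability.

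\begin{cor}\label{cor:power}
Suppose in addition that $r_k\neq0$. Along a further subsequence, $w_{|r_k|^\theta,r_k}$ converges for every $\theta>0$. For all but countably many $\theta$, the same limit is obtained from every sequence $\lambda_k$ with $\log\lambda_k/\log|r_k|\to\theta$.
\end{cor}

\subsection{Organization of the paper}
Section \ref{sec2} collects standard facts and an elementary counting lemma. Theorem \ref{thm:three} is proved in Section \ref{sec3}. Section \ref{sec4} contains the proofs of Theorems \ref{thm:main} and \ref{thm:sharp}. The two normalizations on changing domains are treated in Sections \ref{sec5} and \ref{sec6}. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec2}
\subsection{State-constraint solutions}
A state-constraint solution on $\Omega$ is a function in $C(\Ob)$ that is a viscosity subsolution in $\Omega$ and a viscosity supersolution on $\Ob$. The latter means that the supersolution test is also applied at boundary points, to minima relative to $\Ob$. The following facts are classical; see \cite{Soner,CDL,IM,Mit}.

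\begin{thm}\label{thm:std}
Let $G\in C(\Ob\times\R^n)$ be convex and coercive in $p$, and let $\lambda>0$.
\begin{itemize}
\item[(i)] A function $v\in C(\Ob)$ is a subsolution of $\lambda v+G(x,Dv)=0$ in $\Omega$ if and only if it is Lipschitz and $\lambda v+G(x,Dv)\le0$ almost everywhere.
\item[(ii)] Every subsolution in $\Omega$ lies below every supersolution on $\Ob$, and there is exactly one state-constraint solution $u$.
\item[(iii)] If $G$ is superlinear in $p$ and $L$ is its Legendre transform, then
\begin{equation}\label{control}
u(x)=\min_\xi\int_0^\infty e^{-\lambda t}L\big(\xi(t),-\dot\xi(t)\big)\,dt,
\end{equation}
where $\xi:[0,\infty)\to\Ob$ is locally absolutely continuous and $\xi(0)=x$.
\end{itemize}
\end{thm}
The minimum in \eqref{control} is attained by Tonelli's theorem. We also use the stability of state-constraint solutions on $\Omega$ under locally uniform convergence of the equations.

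Comparison with a constant gives $\lambda u_{\lambda,r}\ge-\max_{\overline U}H(\cdot,0)$. Hence $|Du_{\lambda,r}|\le K_0$ almost everywhere, with $K_0$ as in \eqref{K0}. Since $\Omega$ is a Lipschitz domain, the functions $w_{\lambda,r}$ are Lipschitz on $\Ob$, uniformly in $\lambda$ and $r$. Note that $w_\lambda$ is the state-constraint solution of $\lambda w+H(x,Dw)=c(0)$.

\begin{lem}\label{lem:basic}
For $0<\mu<\lambda\le1$ we have $\|w_\lambda\|\le KR$ and $\|w_\mu-w_\lambda\|\le KR\,(1-\mu/\lambda)$.
\end{lem}
\begin{proof}
A subsequential limit $v$ of $w_\lambda-w_\lambda(0)$ is a $K$-Lipschitz solution of $(E_0)$. Comparison gives $v-\max v\le w_\lambda\le v-\min v$, which is the first bound. The second follows by comparison, since $w_\mu$ solves the equation of $w_\lambda$ up to the error $(\lambda-\mu)w_\mu$.
\end{proof}

\subsection{Optimal curves}
The next lemma is the only place where the proof of Theorem \ref{thm:main} uses optimal control.

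\begin{lem}\label{lem:ode}
Let $\lambda\in(0,1]$ and $x_0\in\Ob$. There is a locally absolutely continuous curve $\xi:[0,\infty)\to\Ob$ with $\xi(0)=x_0$ such that, for every $\nu\in(0,1]$, the functions $a=w_\lambda\circ\xi$ and $g_\nu=(w_\nu-w_\lambda)\circ\xi$ satisfy
\begin{equation}\label{ode}
g_\nu'\ge\nu g_\nu+(\nu-\lambda)a\qquad\text{almost everywhere.}
\end{equation}
\end{lem}
\begin{proof}
Replacing $H$ by $H+(|p|-K_0)_+^2$ does not change any $u_{\nu,0}$, so we may assume that $H$ is superlinear. Let $\xi$ be optimal for $u_{\lambda,0}(x_0)$ in \eqref{control}, and put $\ell=L(\xi,-\dot\xi)+c(0)$. By dynamic programming, the function
\[
t\mapsto e^{-\nu t}w_\nu(\xi(t))+\int_0^te^{-\nu s}\ell(s)\,ds
\]
is nondecreasing for every $\nu$, and it is constant for $\nu=\lambda$. It is locally absolutely continuous, so $(w_\nu\circ\xi)'\ge\nu\,w_\nu\circ\xi-\ell$ almost everywhere, with equality for $\nu=\lambda$. Subtracting gives \eqref{ode}.
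\end{proof}

\subsection{From rises to jumps}
Recall that a $\rho$-net of $X$ is a subset that comes within distance $\rho$ of every point. The set $\Ob$ has a $\rho$-net with at most $(1+2R/\rho)^n$ points.

\begin{lem}\label{lem:count}
Let $p>1$. Suppose that $\|w_\lambda\|\le A$ for all $\lambda$ and that $N^+(\eps)\le(A/\eps)^p$ for all $\eps>0$. Then $N(\eps,x)\le C(p)(A/\eps)^p$ for all $x$ and $\eps$. If $X=\Ob$ and every $w_\lambda$ is $K$-Lipschitz, then also
\[
N(\eps)\le\Big(1+\frac{8KR}\eps\Big)^n\sup_xN(\eps/2,x).
\]
\end{lem}
\begin{proof}
Jumps upward at $x$ are counted by $N^+$. Suppose that there are $J$ jumps downward, so that $\lambda_1>\mu_1\ge\lambda_2>\dots>\mu_J$ and $w_{\lambda_j}(x)-w_{\mu_j}(x)\ge\eps$. Put $e_j=w_{\lambda_{j+1}}(x)-w_{\mu_j}(x)$ for $j<J$. Telescoping gives $J\eps\le2A+\sum_j e_j^+$. The positive $e_j$ are rises over disjoint intervals, so the $i$-th largest of them is at most $Ai^{-1/p}$. Therefore
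\[
J\eps\le\Big(2+\frac p{p-1}\Big)AJ^{1-1/p},
\]
which proves the first claim. For the second, a jump of size $\eps$ in the supremum norm is a jump of size at least $\eps/2$ at some point of a fixed $\frac\eps{4K}$-net.
\end{proof}

\section{The three-point inequality: convergence and a first estimate}\label{sec3}
For use in Section \ref{sec5}, we allow the Hamiltonian to depend on the discount.

\begin{lem}\label{lem:three}
Inequality \eqref{T} holds in each of the following cases.
\begin{itemize}
\item[(a)] $w_\lambda$ is the state-constraint solution on $\Omega$ of $\lambda w+G(x,Dw,\lambda)=c$, where $G$ is continuous, coercive in $p$, and jointly convex in $(p,\lambda)$.
\item[(b)] $w_\lambda\in C(\T^n)$ solves \eqref{second}, and $\mathrm{(CP)}$ holds.
\end{itemize}
\end{lem}
\begin{proof}
Write $\mathcal F_\lambda[v]$ for $G(x,Dv,\lambda)$ or for $F(x,Dv,D^2v)$. Put
\[
v=(1-\theta)w_\mu+\theta w_\nu,\qquad d=\max_X\,(w_\mu-w_\lambda).
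\]
By convexity,
\[
\mathcal F_\lambda[v]\le c-(1-\theta)\mu w_\mu-\theta\nu w_\nu
\]
in the viscosity sense. In case (a) this follows from Theorem \ref{thm:std}(i), and in case (b) from Lemma \ref{lem:convex}. We add $\nu v$ to both sides. The terms containing $w_\nu$ cancel, and $(1-\theta)(\nu-\mu)=\nu-\lambda$. Hence
\[
\nu v+\mathcal F_\lambda[v]\le c+(\nu-\lambda)w_\mu\le c+(\nu-\lambda)w_\lambda+(\nu-\lambda)d.
\]
Thus $v-(1-\lambda/\nu)d$ is a subsolution of the equation
\[
\nu u+\mathcal F_\lambda[u]=c+(\nu-\lambda)w_\lambda(x).
\]
The function $w_\lambda$ solves the same equation, and the comparison principle gives \eqref{T}.
\end{proof}

\begin{lem}\label{lem:record}
Let $X$ be a compact metric space, and let $\{w_\lambda\}\subset C(X)$ satisfy \eqref{T}. Then \eqref{M} holds. Suppose further that $\|w_\lambda\|\le B$ and that the family has a common modulus of continuity $\omega$. Then $w_\lambda$ converges uniformly as $\lambda\to0^+$, and
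\begin{equation}\label{net}
N^+(\eps)\le\frac{4B}\eps\,\#Y
\end{equation}
for every $\rho$-net $Y$ of $X$ with $\omega(\rho)\le\eps/4$.
\end{lem}
\begin{proof}
Let $d=\max_X(w_\mu-w_\lambda)$ be attained at $z$. Since $M_\mu\ge M_\lambda$, we may assume that $d>0$. For $\nu\in(\lambda,1]$, inequality \eqref{T} at $z$ reads
\[
\theta\big(w_\nu(z)-w_\lambda(z)\big)\le\Big(\frac{\nu-\lambda}{\nu}-\frac{\nu-\lambda}{\nu-\mu}\Big)d\le0.
\]
So $M_\lambda(z)=w_\lambda(z)$, whereas $M_\mu(z)\ge w_\mu(z)=w_\lambda(z)+d$. This proves \eqref{M}.

Under the further hypotheses, the functions $M_\lambda$ are bounded, have modulus $\omega$, and increase as $\lambda$ decreases. They therefore converge uniformly to some $M_0$. By \eqref{M},
\[
w_\mu\le w_\lambda+\|M_0-M_\lambda\|\qquad\text{for all }\mu<\lambda.
\]
Hence $\limsup_{\mu\to0}w_\mu(x)\le\liminf_{\lambda\to0}w_\lambda(x)$ for every $x$. The convergence is uniform by equicontinuity.

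Finally, a rise of size $\eps$ over $(\mu,\lambda)$ gives $M_\mu(y)-M_\lambda(y)\ge\eps/2$ for some $y\in Y$. The monotone function $\lambda\mapsto M_\lambda(y)$ takes values in $[-B,B]$. So each $y$ is used by at most $4B/\eps$ disjoint intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Combine Lemmas \ref{lem:three} and \ref{lem:record}. In the H\"older case, \eqref{net} with $\rho$ of order $\eps^{1/\alpha}$ gives $N^+(\eps)\le C\eps^{-1-n/\alpha}$. Lemma \ref{lem:count} then bounds $N(\eps,x)$.
\end{proof}

\begin{rem}
The proof also shows that $\max_X(w_\mu-w_\lambda)^+\le\max_X(w_\mu-w_\nu)^+$ for $\mu<\lambda<\nu$. Letting $\mu\to0$, we find that the one-sided error $\max(u^0-w_\lambda)^+$ is a monotone function of $\lambda$.
\end{rem}

\section{The optimal exponent: an estimate and an example}\label{sec4}
\subsection{The estimate}
For Lipschitz families, \eqref{net} gives the exponent $n+1$. The extra power appears because each point may break its record $1/\eps$ times. To remove it, we move along an optimal curve to a point where the solution has only recently left a neighborhood of zero. Shifting the starting point so that all later averages are controlled is an old device, found in Riesz's rising sun lemma and in \cite{LS}. Here we use it with a concave barrier.

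\begin{lem}\label{lem:key}
For every $q>1$ there is a constant $C_q$ with the following property. Let $0<\mu<\lambda\le1$, and suppose that $d=\max_{\Ob}(w_\mu-w_\lambda)>0$. Then there is $z\in\Ob$ such that $h:=w_\mu(z)\ge d/2$ and
\[
w_\nu(z)\le\frac h2\qquad\text{for every }\nu\in(0,1]\text{ with }\nu>C_q(\lambda-\mu)\Big(\frac hd\Big)^q.
\]
\end{lem}
\begin{proof}
Take $\xi$, $a$ and $g_\nu$ from Lemma \ref{lem:ode}, with $x_0$ a maximum point of $w_\mu-w_\lambda$. Set
\[
b=\frac{\lambda d}{\lambda-\mu}\ge d,\qquad m=b-d=\frac{\mu d}{\lambda-\mu},\qquad \eta=\frac b4,\qquad \alpha=1-\frac1q.
\]

\emph{Step 1. Averages of $a$ from time zero.} The function $k=d-g_\mu$ is nonnegative, and $k(0)=0$. By \eqref{ode} with $\nu=\mu$,
\[
k'\le\mu k+(\lambda-\mu)(a-m)\le\lambda k+(\lambda-\mu)(a-m).
\]
Integrating, we obtain
\begin{equation}\label{k}
0\le e^{-\lambda t}k(t)\le\frac db\,I(t),\qquad\text{where } I(t)=\int_0^t\lambda e^{-\lambda s}\big(a(s)-m\big)\,ds.
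\end{equation}

\emph{Step 2. Choice of $z$.} Let $\sigma(t)=1-e^{-\lambda t}$ and $\Phi=I-\eta(\sigma^\alpha-\sigma)$. Since $a$ is bounded, $I=O(\sigma)$. So $\Phi(0)=0$ and $\Phi(t)<0$ for small $t>0$. By \eqref{k}, the limit of $\Phi$ at infinity is nonnegative. Therefore $\Phi$ attains a negative minimum at some $t_*\in(0,\infty)$. We have
\[
\Phi'=\lambda e^{-\lambda t}(a-\bar a),\qquad\text{where }\bar a=m-\eta+P\text{ and }P=\eta\alpha\,\sigma^{\alpha-1}.
\]
As $a$ is continuous, $a(t_*)=\bar a(t_*)$. Put $z=\xi(t_*)$, $\sigma_*=\sigma(t_*)$ and $P_*=P(t_*)$.

From $\Phi(t_*)<0$ we get $I(t_*)\le\eta(1-\sigma_*)=\eta e^{-\lambda t_*}$. By \eqref{k}, this gives $k(t_*)\le\eta$. Hence
\begin{equation}\label{h}
h=w_\mu(z)=a(t_*)+d-k(t_*)\ge m+d-2\eta+P_*=\frac b2+P_*.
\end{equation}
In particular, $h\ge d/2$.

\emph{Step 3. Larger discount factors.} Let $\nu\in(\lambda,1]$. Integrating \eqref{ode} over $[t_*,\infty)$ gives
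\begin{equation}\label{g}
g_\nu(t_*)\le-(\nu-\lambda)\int_0^\infty e^{-\nu s}a(t_*+s)\,ds.
\end{equation}
Here $a$ may be replaced by $\bar a$. Indeed, integrating by parts and using that $t_*$ minimizes $\Phi$, we find
\[
\int_{t_*}^\infty e^{-\nu t}(a-\bar a)\,dt=\frac{\nu-\lambda}\lambda\int_{t_*}^\infty e^{-(\nu-\lambda)t}\big(\Phi(t)-\Phi(t_*)\big)\,dt\ge0.
\]
On $[t_*,\infty)$ we have $P'/P=-(1-\alpha)\sigma'/\sigma\ge-\lambda/\sigma_*$, so $P(t_*+s)\ge P_*e^{-\lambda s/\sigma_*}$. Since $w_\nu(z)=\bar a(t_*)+g_\nu(t_*)$, inequalities \eqref{g} and \eqref{h} yield
\[
w_\nu(z)\le\frac\lambda\nu(m-\eta)+P_*\,\frac{\lambda+\lambda/\sigma_*}{\nu+\lambda/\sigma_*}\le\frac{2\lambda}{\nu\sigma_*}\Big(\frac b2+P_*\Big)\le\frac{2\lambda}{\nu\sigma_*}\,h.
\]
Thus $w_\nu(z)\le h/2$ whenever $4\lambda/\sigma_*<\nu\le1$.

It remains to estimate $\lambda/\sigma_*$. By \eqref{h} we have $P_*\le h$, that is, $1/\sigma_*\le(4h/(\alpha b))^q$. Also $\lambda b^{-q}=(\lambda-\mu)d^{-1}b^{1-q}\le(\lambda-\mu)d^{-q}$. The lemma follows with $C_q=4(4/\alpha)^q$.
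\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p=n$ if $n\ge2$, and let $p>1$ be arbitrary if $n=1$. Put $q=(1+p)/2\in(1,p)$. Constants $C$ below depend only on $p$.

Let $(\mu_j,\lambda_j)$ be disjoint intervals with $\max(w_{\mu_j}-w_{\lambda_j})\ge\eps$. Let $z_j$ and $h_j$ be given by Lemma \ref{lem:key}. By Lemma \ref{lem:basic}, $\eps/2\le h_j\le KR$. Put $a_i=\frac\eps2(\frac54)^i$ for $i\ge0$. For each $i$ with $a_i\le KR$, fix an $\frac{a_i}{8K}$-net $Y_i$ of $\Ob$ with
\[
\#Y_i\le(24KR/a_i)^n\le(24KR/a_i)^p.
\]
To each $j$ we assign a label $(i,y)$, where $a_i\le h_j<\frac54a_i$, $y\in Y_i$ and $|y-z_j|\le\frac{a_i}{8K}$.

Fix a label $(i,y)$ that occurs, and define
\[
\tau=\sup\big\{\nu\in(0,1]: w_\nu(y)\ge\tfrac78a_i\big\}.
\]
Let $j$ have this label. Then $w_{\mu_j}(y)\ge h_j-\frac18a_i\ge\frac78a_i$, so $\mu_j\le\tau$. If $\nu>C_q(\lambda_j-\mu_j)(h_j/\eps)^q$, then Lemma \ref{lem:key} gives $w_\nu(y)\le\frac12h_j+\frac18a_i<\frac34a_i$. Therefore
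\[
\mu_j\le\tau\le C(\lambda_j-\mu_j)(a_i/\eps)^q.
\]
The intervals with label $(i,y)$ are disjoint, start in $(0,\tau]$, and have length at least $C^{-1}\tau(\eps/a_i)^q$. Since $a_i\ge\eps/2$, there are at most $C(a_i/\eps)^q$ of them. Summing over all labels and using $q<p$, we obtain
\[
N^+(\eps)\le C\sum_{i\ge0}\Big(\frac{KR}{a_i}\Big)^p\Big(\frac{a_i}\eps\Big)^q\le C\Big(\frac{KR}\eps\Big)^p.
\]
The other two bounds follow from Lemma \ref{lem:count} with $A=CKR$, since there are no jumps larger than $2KR$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
If the $k$-th largest increment is $e>0$, then $k\le N(e,x)\le C(KR/e)^n$. The last claim follows because $\sum_k k^{-p/n}<\infty$ for $p>n$.
\end{proof}

\begin{rem}
Only Lemmas \ref{lem:basic} and \ref{lem:ode} and the size of nets were used. So Theorem \ref{thm:main} holds on $\T^n$ with the same proof. It also holds on any closed connected $n$-manifold, with $C$ depending on the manifold.
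\end{rem}

\subsection{The example}
We construct a flow that slows down rapidly along a tube passing through many small cubes. The geometry is in the spirit of Whitney's arc \cite{Whi}.

Let $n\ge2$, and let $k_1\le k_2\le\cdots$ be positive integers with $k_{i+1}\le k_i+1$ and $T=\sum_i2^{-k_i}\le1$. Cut $[0,1]^{n-1}\times[0,T)$ into horizontal layers of thickness $2^{-k_1},2^{-k_2},\dots$, from the bottom up. Cut the $i$-th layer into cubes of side $2^{-k_i}$. Let $B$ be the open unit ball of $\R^{n-1}$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:tube}
The cubes can be listed layer by layer as $Q_1,Q_2,\dots$, with sides $\rho_1\ge\rho_2\ge\cdots$, so that there is a smooth embedding $\Xi:(0,\infty)\times B\to[0,1]^n$ which maps $(j-1,j]\times B$ into $Q_j$. On the image of $(j-1,j]\times B$, the coordinates $(s,y)=\Xi^{-1}$ and the vector field $e=(\partial_s\Xi)\circ\Xi^{-1}$ satisfy
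\[
|D^{m+1}(s,y)|\le C_m\rho_j^{-m-1},\qquad |D^me|\le C_m\rho_j^{1-m}\qquad(m\ge0),
\]
where $C_m$ depends only on $m$ and $n$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1. The Hamiltonian.} Fix smooth functions $\zeta$, $\psi_0$, $\chi$ with values in $[0,1]$ such that:
\begin{itemize}
\item $\zeta(y)$ is supported in $\{|y|<\frac12\}$, and $\zeta(0)=1$;
\item $\psi_0$ is supported in $(\frac14,\frac34)$ and equals $1$ on $[\frac38,\frac58]$;
\item $\chi(s,y)$ is a product of cutoffs in $s$ and in $y$, equals $1$ on $\{s\ge1,\,|y|\le\frac12\}$, and vanishes if $s\le\frac12$ or $|y|\ge\frac34$.
\end{itemize}
Let $\psi=0$ on $[0,2]$, and let $\psi(s)=\rho_j\psi_0(s-j+1)$ on $[j-1,j]$ for $j\ge3$. In the tube we define
\[
f=\zeta(y)\psi(s),\qquad \mathbf b=\chi(s,y)\exp(-20s)\,e,\qquad g=\exp(-20s)\,\zeta(y)\psi'(s),
\]
and we extend them by zero. Then $f$ is Lipschitz with a constant $C(n)$, and $g=\mathbf b\cdot Df$ off the hyperplane $\{x_n=T\}$.

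Beyond the first layer we have $j\ge1/(2\rho_j)$, because the preceding layer contains at least that many cubes. So all derivatives of $\mathbf b$ and $g$ tend to zero at $\{x_n=T\}$, and both are of class $C^\infty$. Set
\[
H(x,p)=\Theta(p)-\mathbf b(x)\cdot p-g(x).
\]
Here $\Theta\ge0$ is a fixed smooth, convex, superlinear function that vanishes on $\{|p|\le K_1\}$, and $K_1=K_1(n)$ is large. Since $|\mathbf b|+|g|\le C(n)$, the functions $w_\lambda$ have a Lipschitz constant $K$ that depends only on $\Omega$.

We have $H(x,-Df)=0$ almost everywhere, so $c(0)\le0$. Outside $[0,1]^n$ we have $H\ge0$. Hence $c(0)=0$.

\emph{Step 2. The solution at one point.} The flow of $\dot s=\exp(-20s)$ is
\[
S_t(s)=\tfrac1{20}\log\big(\exp(20s)+20t\big).
\]
Define $\Psi_\lambda(s)=\int_0^\infty\lambda\exp(-\lambda t)\,\psi(S_t(s))\,dt\ge0$. Then $\lambda\Psi_\lambda-\exp(-20s)\Psi_\lambda'=\lambda\psi$. Since $S_t(s)\ge s$, $0<\partial_sS_t\le1$ and $\rho_j$ is nonincreasing, we have
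\[
|\Psi_\lambda|+|\Psi_\lambda'|\le C\rho_j\qquad\text{on }[j-1,j],
\]
uniformly in $\lambda$. We claim that
\begin{equation}\label{exact}
w_\lambda(x_0)=\Psi_\lambda(2),\qquad\text{where }x_0=\Xi(2,0).
\end{equation}

Let $\chi_0(s)$ be smooth and nondecreasing, equal to $0$ for $s\le1$ and to $1$ for $s\ge2$. The function $v=\zeta(y)\chi_0(s)\Psi_\lambda(s)-f$, extended by zero, is Lipschitz with a constant $C(n)$, and we take $K_1$ larger than this constant. Since $\chi_0\psi=\psi$,
\[
\lambda v+H(x,Dv)=-\exp(-20s)\,\zeta\,\chi_0'\,\Psi_\lambda\le0\qquad\text{almost everywhere.}
\]
Therefore $w_\lambda(x_0)\ge v(x_0)=\Psi_\lambda(2)$.

For the reverse inequality, use in \eqref{control} the integral curve $\xi(t)=\Xi(S_t(2),0)$ of $\mathbf b$. Its running cost is $L(\xi,-\mathbf b(\xi))=g(\xi)=\frac d{dt}\psi(S_t(2))$. Integrating by parts and using $\psi(2)=0$ gives $w_\lambda(x_0)\le\Psi_\lambda(2)$. This proves \eqref{exact}.

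\emph{Step 3. The rises.} For $t\ge2$ put $\lambda(t)=20\exp(-20t)$. By \eqref{exact},
\[
w_{\lambda(t)}(x_0)=\int_0^\infty\psi\Big(t+\tfrac1{20}\log\big(\tau+\exp(40-20t)\big)\Big)\exp(-\tau)\,d\tau.
\]
The interval $\frac18\le\tau\le3$ carries more than $\frac34$ of the mass. On it, the argument of $\psi$ is within $\frac18$ of $t$. Hence, for integers $j\ge2$,
\[
w_{\lambda(j+1/2)}(x_0)\ge\tfrac34\rho_{j+1}.
\]
For $t=j$ the integrand vanishes on that interval. Moreover $\psi\le\rho_j$ on $[j-1,\infty)$. For $l\ge1$ we have $\psi\le2^l\rho_j$ on $[j-l-1,j-l]$, and the argument of $\psi$ can lie there only if $\tau\le\exp(-20l)$. Thus
\[
w_{\lambda(j)}(x_0)\le\Big(\frac14+\sum_{l\ge1}2^l\exp(-20l)\Big)\rho_j\le\tfrac12\rho_j.
\]
So each $j\ge2$ with $\rho_{j+1}=\rho_j$ gives a rise of at least $\rho_j/4$ at $x_0$, and these rises occur over disjoint intervals. If there are $m_k$ layers of thickness $2^{-k}$, we obtain at least $m_k2^{k(n-1)}-2$ rises of size at least $2^{-k-2}$.

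For (i), choose $k$ with $2^{-k-3}<\eps\le2^{-k-2}$. Take $m_k=2^{k-1}$, $m_l=1$ for $l>k$, and no thicker layers. For (ii), take $m_k=\lceil2^k/(4k^2)\rceil$ for all $k\ge3$, and no thicker layers. In both cases $T\le1$, and the stated bounds follow if $c_0$ is small.
\end{proof}

\section{The first normalization: a quantitative convergence theorem}\label{sec5}
We linearize the Lagrangian, rather than the Hamiltonian, with respect to the dilation. This makes the equation jointly convex in the gradient and the discount, so that Lemma \ref{lem:three} applies.

\begin{proof}[Proof of Theorem \ref{thm:first}]
Constants in this proof depend on $H$, $\Omega$ and $\gamma$. Let
\[
G(x,p,\lambda)=\max_{v\in\mathcal V}\big\{p\cdot v-L(x,v)-\gamma\lambda\,x\cdot D_xL(x,v)\big\}.
\]
This function is convex in $(p,\lambda)$. By (H3),
\begin{equation}\label{G}
|G(x,p,\lambda)-H(x,p)|\le C\lambda,\qquad |G(x,p,\lambda)-H((1+\gamma\lambda)x,p)|\le C\lambda^2.
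\end{equation}
Let $\hat w_\lambda$ be the state-constraint solution on $\Omega$ of $\lambda w+G(x,Dw,\lambda)=c(0)$. By \eqref{G} and comparison, $\|\hat w_\lambda-w_\lambda\|\le C$. So the family $\{\hat w_\lambda\}$ is bounded, and by coercivity it is uniformly Lipschitz. Lemmas \ref{lem:three}, \ref{lem:record} and \ref{lem:count} show that it satisfies both bounds of the theorem.

The function $V_\lambda=U_\lambda/(1+\gamma\lambda)$ is the state-constraint solution on $\Omega$ of
\[
\lambda(1+\gamma\lambda)V+H((1+\gamma\lambda)x,DV)=c(0).
\]
Comparison with $u^0\pm C$ shows that $\|V_\lambda\|\le C$. By \eqref{G}, $V_\lambda$ then solves the equation of $\hat w_\lambda$ up to an error $C\lambda^2$. Likewise, for $\mu<\lambda$, the function $V_\mu$ solves the equation of $V_\lambda$ up to an error $C(\lambda-\mu)$. Comparison therefore gives
\[
\|U_\lambda-\hat w_\lambda\|\le C_1\lambda,\qquad \|U_\mu-U_\lambda\|\le C_1\frac{\lambda-\mu}\lambda.
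\]

Consider disjoint intervals $(\mu_j,\lambda_j)$ over which $U_\lambda$ jumps by $\eps$, either at $x$ or in norm. If $\lambda_j\le\eps/(4C_1)$, then $\hat w_\lambda$ makes a jump of the same kind, of size at least $\eps/2$. If $\lambda_j>\eps/(4C_1)$, then $\lambda_j-\mu_j\ge\eps^2/(4C_1^2)$. There are at most $4C_1^2\eps^{-2}\le4C_1^2\eps^{-n-1}$ intervals of the second type. This proves the theorem.
\end{proof}

\section{The second normalization: all rates at once}\label{sec6}
\begin{proof}[Proof of Theorem \ref{thm:curve}]
The function $w_{\lambda,r}$ is the normalized solution on $\Omega$ for the Hamiltonian
\[
H_r(x,p)=H\Big((1+r)x,\frac p{1+r}\Big),
\]
whose eigenvalue is $c(r)$. The Lipschitz constants are uniform in $r$. By Lemma \ref{lem:basic}, all $w_{\lambda,r}$ therefore lie in one compact subset of $C(\Ob)$.

By Lemma \ref{lem:basic} and Theorem \ref{thm:three}, the map $\Gamma_k(\lambda)=w_{\lambda,r_k}$ extends to a continuous curve on $[0,1]$. The bound for $N(\eps)$ in Theorem \ref{thm:main} holds uniformly in $k$. As in Corollary \ref{cor:rate}, since $p>2n$, there is a constant $C_0$ such that
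\begin{equation}\label{var}
\sum_j\|\Gamma_k(t_{j+1})-\Gamma_k(t_j)\|^p\le C_0
\end{equation}
for every $k$ and every partition $(t_j)$ of $[0,1]$.

Let $\omega_k$ be the maximum of $|H_{r_k}-H|$ over $x\in\Ob$ and momenta of size at most $2K_0$. Then $\omega_k\to0$. By comparison,
\[
\|u_{\lambda,r_k}((1+r_k)\,\cdot)-u_{\lambda,0}\|\le\omega_k/\lambda.
\]
Multiplying by $\lambda$ and letting $\lambda\to0$ gives $|c(r_k)-c(0)|\le\omega_k$. Hence $\|\Gamma_k(\lambda)-w_\lambda\|\le2\omega_k/\lambda$. Put $\delta_k=\min\{1,\sqrt{\omega_k}+1/k\}$, so that $\delta_k\to0$. Then
\begin{equation}\label{slow}
\Gamma_k(\lambda_k)\to u^0\qquad\text{whenever }\lambda_k\to0\text{ and }\lambda_k\ge\delta_k.
\end{equation}

For $0\le\lambda\le\delta_k$, let $C_0\sigma_k(\lambda)$ be the supremum of the sums in \eqref{var} over partitions of $[\lambda,\delta_k]$. For $\lambda\ge\delta_k$, let $\sigma_k(\lambda)=0$. The function $\sigma_k$ is nonincreasing and takes values in $[0,1]$. It is continuous, because the $p$-variation of a continuous curve, when finite, depends continuously on the interval \cite[Chapter 5]{FV}. Moreover,
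\[
\|\Gamma_k(\mu)-\Gamma_k(\lambda)\|^p\le C_0\big(\sigma_k(\mu)-\sigma_k(\lambda)\big)\qquad\text{for }0\le\mu\le\lambda\le\delta_k.
\]
So $\Gamma_k=W_k\circ\sigma_k$ on $[0,\delta_k]$, where $W_k$ is $\frac1p$-H\"older on $[0,\sigma_k(0)]$ with constant $C_0^{1/p}$. We extend $W_k$ to $[0,1]$ by its last value. By the Arzel\`a--Ascoli theorem, $W_k\to W$ uniformly along a subsequence.

By \eqref{slow}, $W(0)=\lim\Gamma_k(\delta_k)=u^0$. Statement (ii) follows from the convergence $W_k\to W$ for the indices with $\lambda_k\le\delta_k$, and from \eqref{slow} for the others.

Each $W_k(s)$ belongs to $\Gamma_k([0,\delta_k])$. By continuity of $\Gamma_k$, it is within $1/k$ of $\Gamma_k(\lambda_k)$ for some $\lambda_k\in(0,\delta_k]$. This gives (iii). Finally, by (iii) and stability, every $W(s)$ solves $(E_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
The functions $\theta\mapsto\sigma_k(|r_k|^\theta)$ are nondecreasing and uniformly bounded. By Helly's selection theorem, they converge pointwise along a subsequence to a nondecreasing function $\Sigma$. Theorem \ref{thm:curve}(ii) gives $w_{|r_k|^\theta,r_k}\to W(\Sigma(\theta))$.

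Suppose that $\log\lambda_k/\log|r_k|\to\theta$. For each $\eta\in(0,\theta)$ we have $|r_k|^{\theta+\eta}\le\lambda_k\le|r_k|^{\theta-\eta}$ when $k$ is large. So $\sigma_k(\lambda_k)\to\Sigma(\theta)$ if $\Sigma$ is continuous at $\theta$, which is the case for all but countably many $\theta$.
\end{proof}

\appendix
\section{Two auxiliary lemmas}
The first lemma and the idea of its proof come from \cite{IMT1}.

\begin{lem}\label{lem:convex}
Let $F$ be as in \eqref{second}, assume $\mathrm{(CP)}$, and write $F[u]=F(x,Du,D^2u)$. Let $u_i,f_i\in C(\T^n)$ satisfy $F[u_i]\le f_i$ in the viscosity sense, for $i=0,1$. For $\theta\in(0,1)$ put $u=(1-\theta)u_0+\theta u_1$ and $f=(1-\theta)f_0+\theta f_1$. Then $F[u]\le f$ in the viscosity sense.
\end{lem}
\begin{proof}
Suppose not. Then there are a ball $O$ centered at a point $z$, a function $\varphi\in C^2(\overline O)$ and $\eta>0$ such that $u-\varphi$ has a strict maximum over $\overline O$ at $z$, and $F[\varphi]\ge f+\eta$ in $O$. Put $v=(\varphi-\theta u_1)/(1-\theta)$.

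Let $v-\psi$ have a local minimum at $x\in O$, with $\psi\in C^2$. Then $u_1-\tilde\psi$ has a local maximum at $x$, where $\tilde\psi=(\varphi-(1-\theta)\psi)/\theta$. By convexity, at $x$,
\[
f+\eta\le F[\varphi]\le(1-\theta)F[\psi]+\theta F[\tilde\psi]\le(1-\theta)F[\psi]+\theta f_1.
\]
So $F[v]\ge f_0+\eta$ in $O$ in the viscosity sense.

The function $u_0-v=(u-\varphi)/(1-\theta)$ has a strict maximum at $z$. After adding a constant to $v$, we may assume that $u_0\le v$ on $\partial O$ and that $\tau=\max_{\overline O}(u_0-v)>0$. Put $\nu=\eta/\tau$. Then $u_0$ is a subsolution and $v$ is a supersolution of $\nu w+F[w]=\nu u_0+f_0$ in $O$. By (CP), $\tau\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tube}]
The cubes of a rectangular grid can be listed so that consecutive cubes share a face, starting at any given corner and ending at a corner. This follows by induction on the dimension, sweeping the slices back and forth. We list each layer in this way, starting above the corner at which the previous layer ended.

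Then one face $E_{j+1}$ of $Q_{j+1}$ is contained in a face of $Q_j$. It is either that whole face or a corner part of it with half the side. Let $E_1$ be the bottom face of $Q_1$. Every layer has at least two cubes, so $E_j$ and $E_{j+1}$ lie in different faces of $Q_j$. Let $x_j$ be the center of $E_j$, and let $\mathbf n_j$ be its unit normal pointing into $Q_j$.

Up to similarity there are only finitely many triples $(Q_j,E_j,E_{j+1})$. For each of them, fix a smooth embedding of $[j-1,j]\times\overline B$ into $Q_j$ that meets $\partial Q_j$ only at its two ends. We require that near $s=i-1$, for $i=j$ and $i=j+1$, it has the form
\[
(s,y)\mapsto x_i+\rho_i(s-i+1)\mathbf n_i+\tfrac18\rho_i\,Ay,
\]
where $A$ is a linear isometry onto $\mathbf n_i^\perp$, depending on the end. A tube of variable radius around a smooth arc gives such an embedding.

Composing each piece in turn with an orthogonal map of the variable $y$, we make the isometries agree at every junction. The pieces then form a smooth embedding $\Xi$. The derivative bounds follow by scaling, because there are finitely many models.
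\end{proof}

\end{document}
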